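\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathcal S}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\app}{\mathrm{app}}
\newcommand{\Wbf}{W_{\mathrm{bf}}}
\newcommand{\Wmf}{W_{\mathrm{mf}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Product approximations]{Product approximations for composite quantum systems: A short proof with optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two quantum subsystems whose coupling potential varies slowly in one group of variables. Burghardt, Carles, Fermanian Kammerer, Lasorne and Lasser bounded the $L^2$-error of two product approximations, collocation and mean-field, by derivatives of the coupling and moments of the factors. We give a shorter proof of their result. The mean-field residual is obtained from the coupling by subtracting an average twice. This operation annihilates additive potentials and does not increase the mean square, so the Taylor bounds used for collocation settle the mean-field case as well. Both mean-field constants drop from $4$ to $1$, and all the resulting constants are optimal.
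\end{abstract}

\maketitle

\section{Introduction}

When a quantum system consists of two weakly coupled parts, such as a molecule and its environment, it is natural to replace its wave function by a product. One equation in high dimension then gives way to two equations in lower dimension. The main estimate of \cite{BCFLL} measures the resulting error by the flatness of the coupling. Our purpose is to prove this estimate by a simpler argument.

\subsection{The mathematical setting}

For $(x,y)\in\R^n\times\R^d$, let $\psi$ solve
\begin{equation}\label{eq:schrod}
i\partial_t\psi=H\psi\quad;\quad
\psi_{\mid t=0}=\psi_0=\varphi_0^x(x)\varphi_0^y(y),
\end{equation}
where
\[
H=H_x+H_y+W(x,y),\quad
H_x=-\tfrac12\Delta_x+V_1(x),\quad
H_y=-\tfrac12\Delta_y+V_2(y).
\]
We call a function \emph{additive} if it has the form $f(x)+g(y)$. An additive coupling preserves products, and each of the two schemes replaces $W$ by an additive potential. The brute-force scheme freezes one variable at a time at the origin. The mean-field, or time-dependent Hartree, scheme averages over one variable at a time.

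\subsection{Relation with previous work}

The result we reprove is \cite[Proposition~3.3]{BCFLL}, in the numbering of the arXiv version. It is the central statement of that paper, displayed in its introduction and proved in its Section~4. We know of no other proof. The companion paper \cite{BCFLL2} computes the residual for couplings of the form $W_1(x)W_2(y)$ and tests the resulting bound numerically. The further results of \cite{BCFLL}, on Sobolev norms, observables and semiclassical wave packets, are not considered here.

The ingredients of our proof are classical. Bounding the error by the time integral of the residual is the usual a posteriori estimate \cite[Chapter~II.1]{Lubich}, and \cite{BCFLL} starts from it too. Lemma~\ref{lem:main} below is a special case of the minimal residual property of variational approximations, which goes back to McLachlan \cite{McL}. For its Hartree form, see \cite[Chapter~II.3]{Lubich}, \cite{MB} and \cite[Section~6]{LS}. In statistics, the same lemma expresses the optimality of the Hoeffding decomposition \cite{Hoe}, which Rahman \cite{Rah} compares with the decomposition anchored at a point. Products of projections like the one we use are also a standard tool for many-body mean-field limits \cite{KP}. What we add is the observation that this lemma replaces the whole mean-field computation of \cite{BCFLL} and yields the best constants. We prove it directly, so no variational theory is needed.

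\subsection{Partially flat coupling}

In \cite{BCFLL}, the mean-field residual is written as an average in $(x',y')$ of the four-point difference
\[
W(x,y)-W(x,y')-W(x',y)+W(x',y').
\]
This difference is bounded by a multiple of $|y-y'|$, and the resulting iterated integral is reduced to moments by the triangle, Cauchy--Schwarz and Young inequalities. The estimate involving mixed derivatives calls for a second such computation, with $|x-x'|\,|y-y'|$.

We need neither the doubled variables nor these two computations. Since a variance is at most a second moment, the mean-field potential is the best additive approximation of $W$ in the current state. We may therefore discard it in favour of any additive function, and we choose those already at hand from the brute-force scheme. This also explains the similarity of the estimates for the two schemes, which \cite{BCFLL} reports as surprising.

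\section{Assumptions}

We keep the hypotheses of \cite[Assumption~2.1]{BCFLL}.

\begin{hyp}\label{hyp}
The potentials $V_1$, $V_2$, $W$ are real and smooth, their derivatives of order at least two are bounded, and $\nabla_yW$ is bounded. The data $\varphi_0^x\in\Sch(\R^n)$ and $\varphi_0^y\in\Sch(\R^d)$ are nonzero.
\end{hyp}

Flatness is measured by
\[
L=\|\nabla_yW\|_{L^\infty},\qquad M=\|\nabla_x\nabla_yW\|_{L^\infty},
\]
with the Euclidean norm on vectors and the operator norm on matrices. We write $\|\cdot\|$ for the $L^2$-norm in the relevant variables.

By the Faris--Lavine theorem \cite[Theorem~X.38]{RS}, $-\frac12\Delta+V$ is essentially self-adjoint on $C_c^\infty$ whenever $V$ is real, continuous and at least $-C(1+|z|^2)$. Hence $H$ is self-adjoint on a domain containing $\Sch(\R^{n+d})$, and $\psi(t)=e^{-itH}\psi_0$.

\begin{remark}
As in \cite{BCFLL}, the estimates concern given solutions of the reduced equations \eqref{eq:bf} and \eqref{eq:mf} below. Their construction is a separate matter, for which see \cite[Section~3]{BCFLL} and \cite{CFL}. We take them in $C^1(\R;\Sch)$, which is their regularity under Assumption~\ref{hyp}. This is only a convenience: Appendix~\ref{app:weak} shows that one derivative and one moment suffice.
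\end{remark}

\section{Partially flat coupling}

\subsection{Brute-force approach}

The factors solve
\begin{equation}\label{eq:bf}
\begin{cases}
i\partial_t\varphi^x=\bigl(H_x+W(x,0)\bigr)\varphi^x\quad;\quad\varphi^x_{\mid t=0}=\varphi_0^x,\\
i\partial_t\varphi^y=\bigl(H_y+W(0,y)\bigr)\varphi^y\quad;\quad\varphi^y_{\mid t=0}=\varphi_0^y,
\end{cases}
\end{equation}
and $\psi_\app=e^{itW(0,0)}\varphi^x\varphi^y$. By the product rule,
\[
i\partial_t\psi_\app=(H_x+H_y+\Wbf)\psi_\app,\qquad
\Wbf=W(x,0)+W(0,y)-W(0,0).
\]

\subsection{Mean-field approach}

The factors solve
\begin{equation}\label{eq:mf}
\begin{cases}
i\partial_t\phi^x=\bigl(H_x+\av{W}_y\bigr)\phi^x\quad;\quad\phi^x_{\mid t=0}=\varphi_0^x,\\
i\partial_t\phi^y=\bigl(H_y+\av{W}_x\bigr)\phi^y\quad;\quad\phi^y_{\mid t=0}=\varphi_0^y,
\end{cases}
\end{equation}
where, for a function $F(x,y)$,
\[
\av{F}_x=\int_{\R^n}F(x,y)\,\frac{|\phi^x(t,x)|^2}{\|\phi^x(t)\|^2}\,dx,\qquad
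\av{F}_y=\int_{\R^d}F(x,y)\,\frac{|\phi^y(t,y)|^2}{\|\phi^y(t)\|^2}\,dy.
\]
The full average is $\av{F}=\av{\av{F}_x}_y=\av{\av{F}_y}_x$, and $\phi_\app=e^{i\int_0^t\av{W}ds}\phi^x\phi^y$. Now the product rule gives
\[
i\partial_t\phi_\app=(H_x+H_y+\Wmf)\phi_\app,\qquad
\Wmf=\av{W}_y+\av{W}_x-\av{W}.
\]
All potentials in \eqref{eq:bf} and \eqref{eq:mf} are real, so each of the four factors has constant $L^2$-norm.

\subsection{Error estimates for wave functions}

\begin{proposition}\label{prop:main}
Let Assumption~\ref{hyp} hold, and let $t\ge0$.

\smallskip\noindent
Brute-force approach:
\[
\|\psi(t)-\psi_\app(t)\|\le
\begin{cases}
2L\,\|\varphi_0^x\|\int_0^t\|y\varphi^y(s)\|\,ds,\\[2pt]
M\int_0^t\|x\varphi^x(s)\|\,\|y\varphi^y(s)\|\,ds.
\end{cases}
\]
Mean-field approach:
\[
\|\psi(t)-\phi_\app(t)\|\le
\begin{cases}
L\,\|\varphi_0^x\|\int_0^t\|y\phi^y(s)\|\,ds,\\[2pt]
M\int_0^t\|x\phi^x(s)\|\,\|y\phi^y(s)\|\,ds.
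\end{cases}
\]
\end{proposition}

This is \cite[Proposition~3.3]{BCFLL}, except that the two mean-field bounds there carry an extra factor $4$. The proof occupies Section~\ref{sec:proof}. Appendix~\ref{app:sharp} shows that none of the four constants can be lowered.

\section{The proof}\label{sec:proof}

\begin{lemma}\label{lem:main}
At each time, and for every real continuous additive function $A$ of at most quadratic growth,
\[
\|(W-\Wmf)\phi_\app\|\le\|(W-A)\phi_\app\|.
\]
\end{lemma}

\begin{proof}
Set $Q_xF=F-\av{F}_x$ and $Q_yF=F-\av{F}_y$. These maps commute, $Q_x$ annihilates functions of $y$ alone, and $Q_y$ annihilates functions of $x$ alone. Hence
\[
W-\Wmf=Q_xQ_yW=Q_xQ_y(W-A).
\]
Neither map increases $\|F\phi_\app\|^2=\|\psi_0\|^2\av{F^2}$ for real $F$, since
\[
\av{(Q_xF)^2}_x=\av{F^2}_x-\av{F}_x^2\le\av{F^2}_x,
\]
and the same holds with $y$ in place of $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
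Let $(u,W_\app)$ be $(\psi_\app,\Wbf)$ or $(\phi_\app,\Wmf)$. Then $\frac{d}{ds}\bigl(e^{isH}u\bigr)=ie^{isH}(W-W_\app)u$, and by unitarity
\begin{equation}\label{eq:duhamel}
\|\psi(t)-u(t)\|=\|\psi_0-e^{itH}u(t)\|\le\int_0^t\|(W-W_\app)u\|\,ds.
\end{equation}
The fundamental theorem of calculus gives
\begin{align}
|W(x,y)-W(x,0)|&\le L|y|,\label{eq:first}\\
|W-\Wbf|=\Bigl|\int_0^1\!\!\int_0^1x\cdot(\nabla_x\nabla_yW)(\theta x,\tau y)\,y\,d\theta\,d\tau\Bigr|&\le M|x|\,|y|.\label{eq:second}
\end{align}

\noindent$\bullet$ Brute-force approach. Using \eqref{eq:first} at $x$ and at $0$, we get $|W-\Wbf|\le2L|y|$. Insert this bound, or \eqref{eq:second}, into \eqref{eq:duhamel}.

\smallskip
\noindent$\bullet$ Mean-field approach. Lemma~\ref{lem:main}, with $A=W(x,0)$ and with $A=\Wbf$, yields
\[
\|(W-\Wmf)\phi_\app\|\le
\begin{cases}
L\,\|\varphi_0^x\|\,\|y\phi^y\|&\text{by \eqref{eq:first}},\\
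M\,\|x\phi^x\|\,\|y\phi^y\|&\text{by \eqref{eq:second}}.
\end{cases}
\]
Insert either bound into \eqref{eq:duhamel}.
\end{proof}

Two variants follow without further computation.

\begin{remark}[Centred moments]
The bounds \eqref{eq:first} and \eqref{eq:second} hold around any base point, and $A$ may be chosen anew at each time. Take the base point $(\av{x},\av{y})$, and let $\delta_x^2=\av{|x-\av{x}|^2}$ and $\delta_y^2=\av{|y-\av{y}|^2}$. We obtain
\[
\|\psi(t)-\phi_\app(t)\|\le\|\psi_0\|\int_0^t\min\bigl(L,M\delta_x(s)\bigr)\,\delta_y(s)\,ds.
\]
Thus the widths of the factors control the mean-field error, wherever their centres lie.
\end{remark}

\begin{remark}[Weighted flatness]
Let $\omega(z)=(1+|z|^2)^{1/2}$, and suppose that $|\nabla_yW|\le\eta\,\omega(x)^{\sigma_x}\omega(y)^{\sigma_y}$ with $\sigma_x,\sigma_y\ge0$. This quantity can replace $L$ in \eqref{eq:first}, and the choice $A=W(x,0)$ gives
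\[
\|\psi(t)-\phi_\app(t)\|\le\eta\int_0^t\|\omega^{\sigma_x}\phi^x(s)\|\,\|\omega^{\sigma_y}y\phi^y(s)\|\,ds.
\]
This is \cite[Remark~3.6]{BCFLL} with the constant $8$ replaced by $1$.
\end{remark}

\section{Conclusion and outlook}

Both product approximations are controlled by the same two Taylor bounds. For the mean-field scheme, the only additional fact is that subtracting a mean does not increase a mean square. Any better additive approximation of a particular coupling improves the mean-field estimate at once. Lemma~\ref{lem:main} compares two residuals in one and the same state, however. The two schemes follow different trajectories, so the lemma does not order their actual errors over long times.

\appendix

\section{Less regular solutions}\label{app:weak}

It is noted in \cite[Remark~2.5]{BCFLL} that the estimates persist for data in $\Sigma^1=\{f\in H^1:\ |z|f\in L^2\}$. Our proof covers this case too. Let the factors be solutions in $C(\R;\Sigma^1)$. Their time derivatives are continuous with values in the dual of $\Sigma^1$, so pairing each equation with its solution shows that the norms are conserved. Functions of quadratic growth still have finite averages, and Lemma~\ref{lem:main} holds with the same proof whenever its right-hand side is finite. The bounds of Section~\ref{sec:proof} therefore apply to $G=(W-W_\app)u$, and $\|G\|$ is locally bounded in time.

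It remains to justify \eqref{eq:duhamel}. The equation for $u$ holds in the sense of distributions, so that
\[
i\av{\chi,u(t)-\psi_0}_{L^2}=\int_0^t\bigl(\av{H\chi,u}_{L^2}-\av{\chi,G}_{L^2}\bigr)\,ds
\]
for $\chi\in C_c^\infty$. Since $C_c^\infty$ is a core, this extends to the domain of $H$, and in particular to the range of the spectral projection $P_N=\mathbf 1_{[-N,N]}(H)$. Hence $P_Nu$ is absolutely continuous in $L^2$, with $i\partial_tP_Nu=HP_Nu-P_NG$. As $H$ is bounded on the range of $P_N$, we may differentiate $e^{isH}P_Nu$ and obtain
\[
\|P_N(\psi(t)-u(t))\|\le\int_0^t\|G(s)\|\,ds.
\]
Letting $N\to\infty$ gives \eqref{eq:duhamel}.

\section{Optimality of the constants}\label{app:sharp}

\begin{proposition}
For each of the four inequalities in Proposition~\ref{prop:main}, there are potentials and data satisfying Assumption~\ref{hyp}, with $n=d=1$, such that the ratio of the two sides tends to $1$ as $t\to0^+$.
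\end{proposition}

\begin{proof}
Differentiating $e^{itH}u(t)$ at $t=0$, we find
\[
\|\psi(t)-u(t)\|=t\,\|(W-W_\app(0))\psi_0\|+o(t).
\]
So it suffices to find examples where the bound on the residual is an equality between nonzero numbers at time zero.

Let $V_1=V_2=0$, and let $\varphi_0^x,\varphi_0^y$ be smooth, even, nonzero and supported in $K=[-2,-1]\cup[1,2]$. Choose a real $v\in C_c^\infty(\R)$ with $v(y)=y$ on $[-2,2]$ and $|v'|\le1$. Set $W=w(x)v(y)$ with a real $w\in C_c^\infty(\R)$. Then $L=\|w\|_{L^\infty}$ and $M=\|w'\|_{L^\infty}$. At time zero we have $v(0)=\av{v}_y=0$, so that on $K\times K$
\[
W-\Wbf=\bigl(w(x)-w(0)\bigr)y,\qquad
W-\Wmf=\bigl(w(x)-\av{w}_x\bigr)y.
\]
\begin{itemize}
\item If $w=v$, then $M=1$ and both differences equal $xy$. This settles the two estimates involving $M$.
\item If $|w|\le1$, $w=1$ on $K$ and $w(0)=-1$, then $L=1$ and $W-\Wbf=2y$. This settles the first brute-force estimate.
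\item If $|w|\le1$ and $w(x)=\operatorname{sign}x$ on $K$, then $L=1$, $\av{w}_x=0$ and $|W-\Wmf|=|y|$. This settles the first mean-field estimate.\qedhere
\end{itemize}
\end{proof}

\end{document}
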